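\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\art}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title[The walk between L\'evy-spaced targets]{The scaling limit of the walk between L\'evy-spaced targets: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized L\'evy-Lorentz gas on the line, with gaps between targets in the normal domain of attraction of an $\alpha$-stable law, $0<\alpha<1$. Bianchi, Lenci and P\`ene stated an annealed limit theorem for this process, with scaling exponent $1/(\alpha+1)$. We show that their exponent is right but their limit process is not. At a fixed time the particle is uniformly distributed inside a macroscopic gap, whereas their formula places it at an endpoint. We give a short proof of the corrected theorem, assuming only finite variance for the underlying walk. The analysis of the collision times rests on one second-moment bound and Plancherel's identity.
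\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a particle that moves at unit speed among random points of the real line, called \emph{targets}, in the order prescribed by an independent centered random walk. The gaps between targets are i.i.d., with a tail of index $\alpha\in(0,1)$. When the walk is simple, this is the L\'evy-Lorentz gas of \cite{bfk}.

The main theorem of Bianchi, Lenci and P\`ene \cite[Thm.~2.1]{blp}, also reported in the survey \cite{le}, asserts that the rescaled position converges in finite-dimensional distributions to $Z\circ B\circ\Delta^{-1}$. Here $Z$ is a two-sided stable subordinator, $B$ is a Brownian motion and $\Delta$ is their Kesten-Spitzer process \cite{ks}.

\emph{That statement is false as it stands.} Its proof uses that $Z$ is a.s.\ continuous at $B(\Delta^{-1}(s))$. Continuity does hold at $B(t)$ for a nonrandom $t$, but $\Delta^{-1}(s)$ depends on $Z$. In fact $B\circ\Delta^{-1}$ is the singular diffusion of Fontes, Isopi and Newman \cite{fin}, and at each fixed positive time it is a.s.\ located at a \emph{jump} of $Z$. The particle is therefore in the course of crossing a macroscopic gap, and one must determine where in the gap it is. (A similar picture governs the large fluctuations when the gaps have finite mean \cite{z}.)

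We prove that the finite-dimensional distributions do converge under the scaling of \cite{blp}, and that the relative positions in the gaps are uniform and independent at distinct times (Theorem \ref{thm1}). The second theorem of \cite{blp} is correct, and we recover it as well (Theorem \ref{thm2}). In both results the moment of order $\gamma>2/\alpha$ required there of the walk is reduced to a second moment. We know of no earlier correction or alternative proof.

Most of \cite{blp} is devoted to the convergence of the collision times. That argument compares bond and site local times through excursion estimates and Burkholder's inequality, computes joint characteristic functions by a block decomposition, and proves tightness by truncation. Sections \ref{sec-bonds} and \ref{sec-avg} below replace all of it. The point is that the Fourier transform of the bond local time obeys a bound, \eqref{key}, which holds for every random walk and takes a few lines to prove. Section \ref{sec-shift} has no counterpart in \cite{blp}: it is needed to locate the particle inside its gap at a fixed time.

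Several ideas come from earlier work. Dombry and Guillotin-Plantard \cite{dg} treat random sceneries through $L^p$ convergence of local times, and the Fourier approach to local times goes back to Berman \cite{be}. Passing to the limit in a time change by vague convergence of measures is Stone's method \cite{st}, used also in \cite{fin}. Lemma \ref{lem-smooth} is a soft version of the local limit estimates of Castell, Guillotin-Plantard, P\`ene and Schapira \cite{cgps1,cgps2}, where linear independence of local times also plays a role. No result of these papers is used in the proofs.

Section \ref{sec-setup} contains the definitions and the results. In Section \ref{sec-resc} we reduce the results to a Main Lemma, whose proof occupies Section \ref{sec-main}.

\section{Setup}\label{sec-setup}

Fix $0<\alpha<1$. Let $(\zeta_y,\,y\in\Z)$ be positive i.i.d.\ variables such that $n^{-1/\alpha}\sum_{y=1}^n\zeta_y$ converges in law to a nondegenerate $\alpha$-stable variable $Z_1$. The targets are given by $\omega_0:=0$ and $\omega_y-\omega_{y-1}:=\zeta_y$. Let $S_n:=\xi_1+\dots+\xi_n$ be a random walk on $\Z$, independent of $\omega$, whose i.i.d.\ increments are centered with variance $v_\xi\in(0,\infty)$. Put $\mu:=\E|\xi_1|$ and
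\[
Y_n:=\omega_{S_n},\qquad T_n:=\sum_{k=1}^n|Y_k-Y_{k-1}|.
\]
The \emph{collision times} $T_n$ diverge, since $S$ crosses every bond infinitely often. The position $X$ of the particle is defined by $X(T_n):=Y_n$ and linear interpolation. We work under the joint (annealed) law $\P$ of $\omega$ and $S$.

We turn to the limit objects. Let $B$ be a Brownian motion with $\operatorname{Var}B(t)=v_\xi t$, and let $L_t(x)$ be its jointly continuous local time, so that $\int_0^tg(B(u))\,du=\int g(x)L_t(x)\,dx$. For $u<v$, the support of $L_v-L_u$ is the interval $B([u,v])$. In particular $t\mapsto L_t(x)$ grows only when $B(t)=x$.

Let $Z_\pm$ be c\`adl\`ag stable subordinators with $Z_\pm(1)$ distributed as $Z_1$, independent of each other and of $B$. Set $Z(x):=Z_+(x)$ for $x\ge0$ and $Z(x):=-Z_-(-x)$ for $x<0$. The Stieltjes measure of $Z$ is
\[
\rho=\sum_xJ(x)\,\delta_x,\qquad J(x):=Z(x+)-Z(x-).
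\]
It is locally finite, has full support, and a.s.\ does not charge a given point. Define
\[
\Delta(t):=\mu\int L_t\,d\rho,\qquad W:=B\circ\Delta^{-1}.
\]
By the properties just listed, and because $L_t(x)\to\infty$ as $t\to\infty$, the function $\Delta$ is a.s.\ an increasing homeomorphism of $[0,\infty)$. Finally, let $(U_s,\,s\ge0)$ be i.i.d.\ uniform variables on $(0,1)$, independent of $(B,Z)$, and put
\[
\cX(s):=Z(W(s)-)+U_s\,J(W(s)).
\]
Only the finite-dimensional distributions of $\cX$ will be used.

\begin{theorem}\label{thm1}
As $q\to\infty$, the finite-dimensional distributions of $\big(q^{-1/(\alpha+1)}X(sq),\,s\ge0\big)$ converge to those of $(\cX(s),\,s\ge0)$.
\end{theorem}

\begin{theorem}\label{thm2}
As $q\to\infty$, the finite-dimensional distributions of
\[
\Big(\big(q^{-(1+\alpha)/2\alpha}\,T_{\lfloor tq\rfloor},\ q^{-1/2\alpha}\,Y_{\lfloor tq\rfloor}\big),\ t\ge0\Big)
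\]
converge to those of $\big((\Delta(t),Z(B(t))),\,t\ge0\big)$.
\end{theorem}

The limit claimed in \cite[Thm.~2.1]{blp} is $Z\circ W$. The next statement shows that this is a different process from $\cX$.

\begin{proposition}\label{prop}
For every $s>0$, the laws of $\cX(s)$ and $Z(W(s))$ differ. Moreover, no redefinition of $Z$ at its jumps gives $Z\circ W$ the two-dimensional distributions of $\cX$.
\end{proposition}

Apart from basic properties of $B$, $L$ and $Z$, we use three classical facts.
\begin{itemize}
\item[(F1)] In the $J_1$ topology, $n^{-1/2}S_{\lfloor n\cdot\rfloor}$ converges in law to $B$, and $n^{-1/\alpha}\omega_{\lfloor n\cdot\rfloor}$, restricted to $[0,\infty)$, converges in law to $Z_+$ \cite{bi,sk}.
\item[(F2)] Convergence in law in a Polish space can be realized as a.s.\ convergence on a suitable probability space \cite[Thm.~6.7]{bi}.
\item[(F3)] There are $c,C>0$ such that $1-\E e^{-\lambda\zeta_1}\le C\lambda^\alpha$ for $\lambda\ge0$, and $|\E e^{i\theta\zeta_1}|\le e^{-c|\theta|^\alpha}$ for $|\theta|\le c$.
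\end{itemize}
The last one follows from the locally uniform convergence of the Laplace and Fourier transforms of $n^{-1/\alpha}\omega_n$ to those of $Z_1$; see also \cite[Ch.~2]{il}.

\section{Rescaled processes}\label{sec-resc}

We take as scaling parameter the order $r$ of the number of targets explored. Omitting $r$ from the notation, set
\[
\bar\omega(x):=\frac{\omega_{\lfloor xr\rfloor}}{r^{1/\alpha}},\quad
\bar S(t):=\frac{S_{\lfloor tr^2\rfloor}}{r},\quad
\bar T(t):=\frac{T_{\lfloor tr^2\rfloor}}{r^{1+1/\alpha}},\quad
\bar X(s):=\frac{X(sr^{1+1/\alpha})}{r^{1/\alpha}}.
\]
Thus $\bar X$ moves at speed $r$. Theorem \ref{thm1} corresponds to $r=q^{\alpha/(\alpha+1)}$, and Theorem \ref{thm2} to $r=\sqrt q$.

\medskip\noindent\textbf{Convention.}
It is enough to show that every sequence $r\to\infty$ has a subsequence along which the theorems hold. We fix a sequence, apply (F1) and (F2) to the walk and to each half of the medium separately, and take the product space. So there is now a copy of $S$ and of $\omega$ for each $r$, and the walks together with $B$ are independent of the media together with $Z$. Almost surely,
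\begin{equation}\label{coupling}
\bar S\to B\ \text{ locally uniformly},\qquad \bar\omega(x)\to Z(x)\ \text{ whenever }J(x)=0.
\end{equation}

\medskip
For a continuous $f:\R\to[0,1]$, denote its mean over the gap at $x$ by
\[
f^\sharp(x):=\int_0^1f\big(Z(x-)+uJ(x)\big)\,du .
\]
Our Main Lemma identifies the time averages of $\bar X$, and says that its law is insensitive to small shifts of time.

\begin{lemma}\label{main}
The following holds along a subsequence.
\begin{itemize}
\item[(a)] Almost surely, $\bar T\to\Delta$ locally uniformly and, for all $s\ge0$ and all continuous $f:\R\to[0,1]$,
\[
\int_0^sf(\bar X(u))\,du\longrightarrow\int_0^sf^\sharp(W(u))\,du.
\]
\item[(b)] Let $f_1,\dots,f_m:\R\to[0,1]$ be $1$-Lipschitz and put $\Phi_r(\bs):=\E\prod_{j}f_j(\bar X(s_j))$. If $0<s_1<\dots<s_m$ and $\bh_r\to0$ in $\R^m$, then $\Phi_r(\bs+\bh_r)-\Phi_r(\bs)\to0$.
\end{itemize}
\end{lemma}

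\subsection{Proof of the results}

We first need some properties of $W$. They are essentially known \cite{fin}, and the proof is short.

\begin{lemma}\label{lem-W}
Almost surely, for all $t\ge0$ and all Borel $g\ge0$,
\begin{equation}\label{occ}
\int_0^{\Delta(t)}g(W(s))\,ds=\mu\sum_xL_t(x)J(x)g(x).
\end{equation}
For each $s>0$ we have $J(W(s))>0$ a.s., and $\P(W(s')=W(s))\to1$ as $s'\to s$.
\end{lemma}

\begin{proof}
The left side of \eqref{occ} equals $\int_0^tg(B(u))\,d\Delta(u)$. Since $d\Delta(u)=\mu\sum_xJ(x)\,d_uL_u(x)$ and $d_uL_u(x)$ is carried by $\{u:B(u)=x\}$, the formula follows. Taking $g=\mathbf 1_{\{J=0\}}$ and using Fubini's theorem, we get $\P(J(W(s))=0)=0$ for a.e.\ $s$.

For $\lambda>0$, the pair $(\lambda^{-1}B(\lambda^2\cdot),\lambda^{-1/\alpha}Z(\lambda\,\cdot))$ has the law of $(B,Z)$, and the process $W$ built from it is $\lambda^{-1}W(\lambda^{1+1/\alpha}\cdot)$. Hence $J(W(s))$ has the law of $s^{1/(1+\alpha)}J(W(1))$, and so it is a.s.\ positive for every $s>0$.

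Lastly, $W$ is continuous and the set $\{J>\eps\}$ is locally finite. Therefore $\P\big(W(s')\ne W(s),\,J(W(s'))>\eps\big)\to0$ as $s'\to s$. By the scaling relation, $\P(J(W(s'))\le\eps)\to0$ as $\eps\to0$, uniformly in $s'\ge s/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Both processes vanish at time $0$, so fix $\bs$ and $f_1,\dots,f_m$ as in Lemma \ref{main}(b). The function $\Phi(\mathbf u):=\E\prod_jf_j^\sharp(W(u_j))$ is continuous at $\bs$ by Lemma \ref{lem-W}. By Lemma \ref{main}(a) and bounded convergence, $\int_Q\Phi_r\to\int_Q\Phi$ for every cube $Q=\bs+[0,\delta]^m$. So, if $\delta_r\to0$ slowly enough, the mean of $\Phi_r$ over $\bs+[0,\delta_r]^m$ tends to $\Phi(\bs)$. Since $\Phi_r$ is continuous, this mean equals $\Phi_r(\bs+\bh_r)$ for some $\bh_r\in[0,\delta_r]^m$. Lemma \ref{main}(b) now gives
\[
\Phi_r(\bs)\longrightarrow\Phi(\bs)=\E\prod_jf_j(\cX(s_j)).
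\]
The linear span of the products $\prod_jf_j(x_j)$ contains the functions $e^{i\theta\cdot x}$, so convergence in law follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The pair in question is $(\bar T(t),\bar\omega(\bar S(t)))$. Its first entry tends a.s.\ to $\Delta(t)$ by Lemma \ref{main}(a). For nonrandom $t$ we have $J(B(t))=0$ a.s., by independence. Then \eqref{coupling} and the monotonicity of $\bar\omega$ give $\bar\omega(\bar S(t))\to Z(B(t))$ a.s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $J(x)>0$, the interval $(Z(x-),Z(x+))$ lies on one side of $0$, and $Z(x)$ is its endpoint farther from $0$. By Lemma \ref{lem-W}, therefore, $|\cX(s)|<|Z(W(s))|$ a.s. With $f(x):=|x|/(1+|x|)$ we obtain
\begin{equation}\label{strict}
\E f(\cX(s))=\E f^\sharp(W(s))<\E f(Z(W(s))).
\end{equation}
For $s'\ne s$ close to $s$, Lemma \ref{lem-W} also gives $\P\big(Z(W(s'))=Z(W(s))\big)>0$, however $Z$ is defined at its jumps. On the other hand, $\P(\cX(s')=\cX(s))=0$.
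\end{proof}

\noindent\textbf{Observation.}
Part (a) of the Main Lemma already disproves \cite[Thm.~2.1]{blp}. Indeed, by (a) and \eqref{strict}, the limit of $\int_0^1\E f(\bar X(s))\,ds$ is strictly smaller than $\int_0^1\E f(Z(W(s)))\,ds$.

\section{Proof of the Main Lemma}\label{sec-main}

We first study the walk alone, then add the medium to obtain (a), and finally prove (b).

\subsection{Local time on the bonds}\label{sec-bonds}

For $x\in\R$ let
\[
\ell_t(x):=\frac1r\,\#\big\{1\le k\le tr^2:\ \min(S_{k-1},S_k)<xr\le\max(S_{k-1},S_k)\big\}.
\]
Then $\ell_t(x)=\ell_t(\lceil xr\rceil/r)$, and $r\ell_t(y/r)$ counts the traversals of the gap $[\omega_{y-1},\omega_y]$ in the first $\lfloor tr^2\rfloor$ steps. For a scalar or vector function $a$ on $\R$, write
\[
[a]_r:=\frac1r\sum_{y\in\Z}|a(y/r)|^\alpha .
\]

\begin{lemma}\label{lem-loc}
Along a subsequence, a.s., $[\ell_t-\mu L_t]_r\to0$ for all rational $t\ge0$.
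\end{lemma}

\begin{proof}
Let $\hat\ell_t(\theta):=\int e^{i\theta x}\ell_t(x)\,dx$. We claim that, for all $r$ and all $\theta\ne0$,
\begin{equation}\label{key}
\E|\hat\ell_t(\theta)|^2\le 12\,t/\theta^2 .
\end{equation}
With $n:=\lfloor tr^2\rfloor$ and $\vartheta:=\theta/r$ we have
\[
\hat\ell_t(\theta)=\frac1{i\theta r}\sum_{k=1}^nd_k,\qquad d_k:=\sgn(\xi_k)\big(e^{i\vartheta S_k}-e^{i\vartheta S_{k-1}}\big).
\]
Put $\phi:=\E e^{i\vartheta\xi_1}$ and $\psi:=\E[\sgn(\xi_1)(e^{i\vartheta\xi_1}-1)]$. For $j<k$,
\[
\overline{d_j}\,d_k=\sgn(\xi_j)(1-e^{i\vartheta\xi_j})\cdot e^{i\vartheta(S_{k-1}-S_j)}\cdot\sgn(\xi_k)(e^{i\vartheta\xi_k}-1)
\]
is a product of three independent factors, so its mean is $-\psi^2\phi^{k-j-1}$. Moreover $|\psi|^2\le\E|e^{i\vartheta\xi_1}-1|^2=2\operatorname{Re}(1-\phi)\le2|1-\phi|$. Summing the geometric series,
\[
\Big|\sum_{k=j+1}^n\E[\overline{d_j}\,d_k]\Big|\le2\,|1-\phi^{n-j}|\le4 .
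\]
Since $|d_k|\le2$, we get $\E|\sum_kd_k|^2\le4n+8n$, which proves \eqref{key}.

Next, let $A(u):=r^{-2}\sum_{k\le ur^2}|\xi_k|$. By the weak law of large numbers and monotonicity, along a subsequence we have a.s.\ $A(u)\to\mu u$ for all $u$. The $k$-th step contributes to $\ell_t(x)\,dx$ a mass $|\xi_k|/r^2$. By \eqref{coupling}, this mass lies within $o(1)$ of $B(k/r^2)$, uniformly in $k\le n$. Hence $|\hat\ell_t|\le A(t)$ and, a.s., for all $\theta$,
\[
\hat\ell_t(\theta)=\int_{[0,t]}e^{i\theta B(u)}\,dA(u)+o(1)\longrightarrow\mu\int_0^te^{i\theta B(u)}\,du=\mu\hat L_t(\theta).
\]
So the integral of $|\hat\ell_t-\mu\hat L_t|^2$ over any interval $[-R,R]$ tends to $0$ a.s. By Fatou's lemma, $\mu\hat L_t$ also satisfies \eqref{key}, so the integral over $\{|\theta|>R\}$ has mean at most $96t/R$. Plancherel's identity shows that $\|\ell_t-\mu L_t\|_{L^2}\to0$ in probability. Along a further subsequence this holds a.s.\ for all rational $t$.

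Finally, $[\ell_t-\mu L_t]_r=\int|\ell_t(x)-\mu L_t(\lceil xr\rceil/r)|^\alpha\,dx$. The function $L_t$ is uniformly continuous, and by \eqref{coupling} the integrands vanish outside a bounded random interval that does not depend on $r$. H\"older's inequality concludes the proof.
\end{proof}

\subsection{Collision times and time averages}\label{sec-avg}

The Stieltjes measure of $\bar\omega$ is $\rho_r:=r^{-1/\alpha}\sum_y\zeta_y\delta_{y/r}$, and $\rho_r\to\rho$ vaguely by \eqref{coupling}. For a nonrandom function $a\ge0$, (F3) and the subadditivity of $x\mapsto1-e^{-x}$ give
\begin{equation}\label{laplace}
\E\Big[1-\exp\Big(-\int a\,d\rho_r\Big)\Big]\le C\,[a]_r .
\end{equation}
Condition on the walk and on $B$, and take $a=|\ell_t-\mu L_t|$. By Lemma \ref{lem-loc} and bounded convergence,
\begin{equation}\label{replace}
\int|\ell_t-\mu L_t|\,d\rho_r\longrightarrow0
\end{equation}
in probability. We pass to a last subsequence, along which \eqref{replace} holds a.s.\ for all rational $t$.

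\begin{proof}[Proof of Lemma \ref{main}(a)]
Let $F$ be a primitive of $f$. Since $\bar X$ has speed $r$, each traversal of an interval $[x,x']$, in either direction, adds $(F(x')-F(x))/r$ to the time integral of $f(\bar X)$. Therefore
\[
\int_0^{\bar T(t)}f(\bar X(u))\,du=\int\ell_t\,d(F\circ\bar\omega).
\]
The measures $d(F\circ\bar\omega)$ are dominated by $\rho_r$, and converge vaguely to $d(F\circ Z)$ by \eqref{coupling}. The latter is dominated by $\rho$, so it is purely atomic, with mass $J(x)f^\sharp(x)$ at $x$. As $L_t$ is continuous with compact support, \eqref{replace} and \eqref{occ} give, for rational $t$,
\[
\int_0^{\bar T(t)}f(\bar X(u))\,du\longrightarrow\mu\int L_t\,d(F\circ Z)=\int_0^{\Delta(t)}f^\sharp(W(u))\,du .
\]
For $f=1$ this reads $\bar T(t)\to\Delta(t)$. The convergence is locally uniform, because $\bar T$ is monotone and $\Delta$ is continuous. For general $f$ we may now replace $\bar T(t)$ by $\Delta(t)$ on the left. This proves the assertion for a dense set of $s$, hence for all $s$, both integrals being $1$-Lipschitz in $s$.
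\end{proof}

\subsection{Small shifts of time}\label{sec-shift}

To prove (b) we set aside the gaps in a small region. They hardly affect the position of the particle, but they delay it by a random amount with a smooth law, which absorbs the shift $\bh_r$. The first lemma ensures that the delays at the $m$ observation times are jointly nondegenerate. The second provides the smoothness.

Fix $0<s_1<\dots<s_m$, and put $t_j:=\Delta^{-1}(s_j)$ and $t_0:=0$.

\begin{lemma}\label{lem-indep}
The functions $L_{t_1},\dots,L_{t_m}$ are a.s.\ linearly independent.
\end{lemma}

\begin{proof}
Condition on $Z$, so that the $t_j$ are stopping times for $B$. It suffices to show that, a.s., $L_{t_j}-L_{t_{j-1}}$ does not belong to $H:=\operatorname{span}(L_{t_1},\dots,L_{t_{j-1}})$. Functions whose compact supports have distinct maxima are linearly independent, and likewise for minima. So the maxima and minima of the supports of the nonzero elements of $H$ form a finite set $E$, determined by $B$ up to time $t_{j-1}$.

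The support of $L_{t_j}-L_{t_{j-1}}$ is the interval $B([t_{j-1},t_j])$. By the strong Markov property, it a.s.\ contains $B(t_{j-1})$ in its interior. Hence at least one of its endpoints is attained at a time in $(t_{j-1},t_j)$. That endpoint is the maximum or the minimum of $B(t_{j-1}+\cdot)$ over some interval with positive rational ends. Given the past at time $t_{j-1}$, each of these countably many variables has a density, so a.s.\ none of them lies in $E$.
\end{proof}

\begin{lemma}\label{lem-smooth}
Consider the following nonrandom data: a bounded open set $I\subset\R$; a continuous $a:\R\to\R^m$ such that $a(I)$ spans $\R^m$; functions $a_r$ with $[(a_r-a)\mathbf 1_I]_r\to0$; and $mr$-Lipschitz functions $g_r:\R^m\to[0,1]$. If $V_r:=\int_Ia_r\,d\rho_r$ and $\bh_r\to0$, then
\[
\E\big[g_r(V_r-\bh_r)-g_r(V_r)\big]\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_m\in I$ and $b>0$ such that $\max_i|\theta\cdot a(x_i)|\ge2b|\theta|$ for all $\theta\in\R^m$. By the hypotheses on $a$ and $a_r$, there is $b'>0$ such that, for large $r$ and each $i$, at least $b'r$ points $y/r\in I$ satisfy $|a_r(y/r)-a(x_i)|\le b$. Thus, for each $\theta$, at least $b'r$ points $y/r\in I$ satisfy
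\[
b|\theta|\le|\theta\cdot a_r(y/r)|\le K|\theta|,\qquad K:=b+\max_i|a(x_i)|.
\]
The $\zeta_y$ are independent, so (F3) yields
\[
|\E e^{i\theta\cdot V_r}|\le\exp(-cb'b^\alpha|\theta|^\alpha)\qquad\text{for }|\theta|\le R:=c\,r^{1/\alpha}/K .
\]

Let $\eta$ be an independent integrable random vector whose characteristic function vanishes outside the unit ball. (Take a density proportional to $|\hat\chi|^2$, with $\chi$ smooth and supported in the ball of radius $1/2$.) By Fourier inversion, $V_r+\eta/R$ has a density $p_r$ whose Lipschitz constant is bounded in $r$. These laws are tight, by \eqref{laplace} applied to $\lambda|a_r|\mathbf 1_I$ with $\lambda$ small. It follows that $\|p_r(\cdot+\bh_r)-p_r\|_{L^1}\to0$, which proves the assertion with $V_r+\eta/R$ in place of $V_r$. Removing $\eta/R$ costs at most $2mr\,\E|\eta|/R$, and this tends to $0$ because $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}(b)]
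Fix $\eps>0$ and put $a:=\mu(L_{t_1},\dots,L_{t_m})$.

\smallskip\noindent\emph{Choice of the region.}
By Lemma \ref{lem-indep} and continuity, $a(\Q)$ a.s.\ spans $\R^m$. Choose a nonrandom finite $D\subset\Q$ such that $a(D)$ spans $\R^m$ with probability greater than $1-\eps$. Almost surely $\rho(D)=0$, while $B(t_j)=W(s_j)$ is an atom of $\rho$ by Lemma \ref{lem-W}. So there are random rationals $0<u_j<t_j<v_j$ such that $B([u_j,v_j])$ avoids $D$.

Let $I$ be the open $\delta$-neighborhood of $D$. As $\delta\to0$ we have $\rho(I)\to0$ and $\mu\int_{I^c}L_{v_j}\,d\rho\to\Delta(v_j)>s_j$. Hence we can fix a nonrandom $\delta$ for which the following event $G$ has probability greater than $1-\eps$: the set $a(I)$ spans $\R^m$, $\rho(I)<\eps$ and, for all $j$,
\[
B([u_j,v_j])\cap\overline I=\varnothing,\qquad \mu\int_{I^c}L_{v_j}\,d\rho>s_j .
\]

\smallskip\noindent\emph{Removal of the gaps.}
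Define $\bar T'$ and $\bar X'$ like $\bar T$ and $\bar X$, with the same walk, but with $\zeta_y$ replaced by $0$ whenever $y/r\in I$. Let $\bar X'$ vanish at negative times. Set
\[
\tau_j:=\inf\{t:\bar T'(t)>s_j\},\qquad a_r:=(\ell_{\tau_1},\dots,\ell_{\tau_m}),
\]
\[
g_r(\mathbf w):=\prod_jf_j\big(\bar X'(s_j-w_j)\big),\qquad V_r:=\int_Ia_r\,d\rho_r .
\]
The function $g_r$ is $mr$-Lipschitz. Both $a_r$ and $g_r$ are measurable with respect to $\mathcal G_r:=\sigma(S;\,\zeta_y,\ y/r\notin I)$, which is independent of the restriction of $\rho_r$ to $I$.

Since $\rho(\partial I)=0$ a.s., vague convergence and \eqref{replace} give
\[
\rho_r(I)\to\rho(I),\qquad \bar T'(v_j)=\int_{I^c}\ell_{v_j}\,d\rho_r\to\mu\int_{I^c}L_{v_j}\,d\rho .
\]
Also $\bar T'\le\bar T$ and $\bar T(u_j)\to\Delta(u_j)<s_j$. Consequently, a.s.\ on $G$ and for all large $r$, we have $\rho_r(I)<\eps$ and $\tau_j\in[u_j,v_j]$. Moreover, by \eqref{coupling}, no removed gap is crossed between the steps $\lfloor u_jr^2\rfloor$ and $\lfloor v_jr^2\rfloor$. Thus
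\begin{equation}\label{frozen}
\ell_{u_j}=\ell_{\tau_j}=\ell_{v_j}\quad\text{and}\quad L_{u_j}=L_{t_j}\qquad\text{on }I .
\end{equation}
At any time $s\in[\bar T(u_j),\bar T(v_j)]$, then, the total time that $\bar X$ has spent in the removed gaps is exactly the $j$-th coordinate $V_{r,j}$ of $V_r$. Collapsing those gaps moves each point by at most $\rho_r(I)$, so
\[
|\bar X(s)-\bar X'(s-V_{r,j})|<\eps .
\]
For large $r$ this applies throughout a fixed neighborhood of $s_j$, because $\Delta(u_j)<s_j<\Delta(v_j)$. Taking expectations, we find for both $\bh=0$ and $\bh=\bh_r$ that
\begin{equation}\label{compare}
\limsup_r\big|\Phi_r(\bs+\bh)-\E g_r(V_r-\bh)\big|\le m\eps+\P(G^c)\le(m+1)\eps .
\end{equation}

\smallskip\noindent\emph{Averaging over the removed gaps.}
By independence, the variable $\E[g_r(V_r-\bh_r)-g_r(V_r)\mid\mathcal G_r]$ is the expectation in Lemma \ref{lem-smooth}, evaluated at the realized $a_r$ and $g_r$. Almost surely on $G$, these realizations satisfy the hypotheses of that lemma, by \eqref{frozen} and Lemma \ref{lem-loc} at the rational times $u_j$. So this variable tends to $0$ a.s.\ on $G$. As it is bounded by $1$ in absolute value,
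\[
\limsup_r\big|\E g_r(V_r-\bh_r)-\E g_r(V_r)\big|\le\P(G^c)\le\eps .
\]
Together with \eqref{compare}, this gives $\limsup_r|\Phi_r(\bs+\bh_r)-\Phi_r(\bs)|\le(2m+3)\eps$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
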